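# Algebraic groups and monoids over relatively and acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel and Perin classified connected algebraic groups over torsion-free hyperbolic groups. We classify connected algebraic monoids over all non-elementary hyperbolic groups, with torsion allowed, and over groups hyperbolic relative to abelian subgroups. Over any relatively hyperbolic group we reduce the classification to the parabolic subgroups. Over acylindrically hyperbolic groups we describe connected algebraic groups up to a bounded factor. We also show that connectedness is automatic over free groups and limit groups, whereas over some torsion-free hyperbolic groups every finite group is algebraic.

## 1. Introduction

Let $\Gamma$ be a group. A *word map* on $V\subset\Gamma^d$ is a map $V\to\Gamma$ given by a word in the coordinates with constants in $\Gamma$. A *variety* is the solution set of a system of word equations. A map between varieties is *algebraic* if its coordinates are word maps.

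An *algebraic monoid* is a variety with an associative algebraic multiplication and an identity element $\mathbf 1$. It is an *algebraic group* if it is a group. We call it *connected* if it is irreducible: any finitely many non-trivial word maps are simultaneously non-trivial at some point. Isomorphisms are algebraic in both directions.

To my knowledge, the best previous result is the following.

**Theorem (Guirardel–Perin [GP]).** *Over a non-elementary torsion-free hyperbolic group $\Gamma$, every connected algebraic group is isomorphic to $\Gamma^r\times\langle c_1\rangle^{n_1}\times\dots\times\langle c_l\rangle^{n_l}$, where the $\langle c_j\rangle$ are non-conjugate maximal cyclic subgroups. The factors are unique up to order and conjugacy.*

Their proof uses equational Noetherianity, JSJ decompositions and subgroup theorems for automorphism groups of free products. They leave the disconnected case open, noting that it is not even clear which finite groups occur.

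### Results

Let $\Gamma$ act on a geodesic hyperbolic space $X$ with base point $o$, in one of two ways.

* **(R)** $\Gamma$ is finitely generated, non-elementary and relatively hyperbolic. The space $X$ and the action are proper, and the action is cocompact outside an invariant family of disjoint horoballs centred at the parabolic points [Bo].
* **(A)** The action is acylindrical [Os].

Write $\Lambda H\subset\partial X$ for the limit set of a subgroup $H$. Let $\mathcal P$ consist of the maximal two-ended subgroups containing a loxodromic element, together with the maximal parabolic subgroups in case (R).

In case (R), call a non-elementary subgroup $H$ *full* if $H=C_\Gamma(F)$, where $F$ is the finite group of all elements fixing $\Lambda H$ pointwise. If $\Gamma$ is torsion-free, the only full subgroup is $\Gamma$. For $M\subset\Gamma^n$, let $\overline M$ be the smallest variety over $\Gamma$ containing $M$.

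**Theorem A.** *In case (R), the connected algebraic monoids over $\Gamma$ are, up to isomorphism, exactly the products*
$$H_1\times\dots\times H_r\times\overline{M_1}\times\dots\times\overline{M_l},$$
*where the $H_i$ are full subgroups and $M_j$ is a connected algebraic monoid over $P_j$, for pairwise non-conjugate $P_j\in\mathcal P$. If $P_j$ satisfies a non-trivial law, then $\overline{M_j}=M_j$.*

No hypothesis is made on the parabolic subgroups.

Suppose $P\in\mathcal P$ is two-ended and not parabolic, or is finitely generated abelian. Put $\varepsilon(p)=-1$ if $p$ exchanges two points of $\Lambda P$, and $\varepsilon(p)=1$ otherwise. Set
$$P^\circ=\{x\in P:\ pxp^{-1}=x^{\varepsilon(p)}\text{ for all }p\in P\}.$$
This is an abelian subgroup of finite index. It equals $P$ when $P$ is abelian.

**Theorem B.** *Let $\Gamma$ be non-elementary and either hyperbolic, or hyperbolic relative to finitely generated abelian subgroups. Torsion is allowed. The connected algebraic monoids over $\Gamma$ are, up to isomorphism, exactly the groups*
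$$H_1\times\dots\times H_r\times (P_1^\circ)^{n_1}\times\dots\times(P_l^\circ)^{n_l},$$
*with $H_i$ full, $P_j\in\mathcal P$ pairwise non-conjugate and $n_j\ge1$. The $H_i$ and the pairs $(P_j,n_j)$ are unique up to order and conjugacy.*

This contains the theorem of [GP]. Torsion produces new factors, such as $F_2\times\mathbb Z/2$ over $(F_2\times\mathbb Z/2)*\mathbb Z$.

**Theorem C.** *In case (A), every connected algebraic group with algebraic inversion is isomorphic to*
$$H_1\times\dots\times H_r\times (P_1^\circ)^{n_1}\times\dots\times(P_l^\circ)^{n_l}\times G_{\mathrm b}.$$
*Here each $H_i$ is a non-elementary centralizer of a finite subgroup, $P_j\in\mathcal P$, and the coordinates of the points of the algebraic group $G_{\mathrm b}$ move $o$ a uniformly bounded distance.*

This applies, for example, to mapping class groups acting on curve graphs.

**Theorem D.**

1. *Over a finitely generated residually torsion-free nilpotent group, every algebraic monoid is connected.*
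2. *For a non-elementary torsion-free hyperbolic group $\Gamma$, the following are equivalent:*
   * *(i) every finite group is an algebraic group over $\Gamma$;*
   * *(ii) some non-solvable finite group is an algebraic group over $\Gamma$;*
   * *(iii) the normal closure of some finite subset of $\Gamma$ is non-trivial and perfect.*

Non-abelian limit groups, including free groups, are residually torsion-free nilpotent and are hyperbolic relative to abelian subgroups [Da]. Over these groups Theorem B therefore classifies **all** algebraic monoids, with no connectedness assumption. On the other hand, (iii) holds for the fundamental group of a closed hyperbolic integral homology 3-sphere.

I do not classify the bounded factors in Theorem C, nor the definable groups asked about in [GP].

**Method.** We first split the group of word maps on a product as an amalgam. Splittings of a similar shape appear in Sela's duo limit groups [Se]. We then compare normal forms of $f((xy)z)$ and $f(x(yz))$. This idea comes from Kan's theorem that comonoids in the category of groups are free [Ka]. Associativity is also used in this spirit in the last section of [GP], but we do not use their classification.

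## 2. Preliminaries

### Coordinates

Let $\mathcal O(V)$ be the group of word maps on a non-empty variety $V$. Evaluation identifies $V$ with the set of homomorphisms $\mathcal O(V)\to\Gamma$ that fix $\Gamma$ [BMR]. Hence, if $\Gamma$ and $f_1,\dots,f_n$ generate $\mathcal O(V)$, then $(f_1,\dots,f_n)$ is an isomorphism from $V$ onto the variety given by any set of defining relations among the $f_i$.

### Amalgams

Let $B$ be a group and $(C_\tau)$ a family of groups, each sharing a subgroup $B_\tau$ with $B$. Write $B*_{B_\tau}C_\tau$ for the group obtained by amalgamating all the $C_\tau$ to $B$. Every element is given by a *reduced word*
$$m_0c_1m_1\cdots c_nm_n,$$
where $m_i\in B$, $c_i\in C_{\tau_i}\setminus B_{\tau_i}$, and $m_i\notin B_{\tau_i}$ whenever $\tau_i=\tau_{i+1}$. By the normal form theorem:

* **(N1)** The *length* $n$ depends only on the element.
* **(N2)** If $B_\tau\le C'_\tau\le C_\tau$, and $B$ and the $C'_\tau$ generate the amalgam, then $C'_\tau=C_\tau$ for all $\tau$.

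### Geometry

Write $(\cdot|\cdot)$ for the Gromov product at $o$. Sections 3 and 4 use only the following properties of the action.

* **(H1)** For every $R$ there are $R',N$ such that, for all $\zeta,\zeta'\in X\cup\partial X$, at most $N$ elements $\gamma$ satisfy both $d(o,\gamma o)\le R$ and $(\zeta|\gamma\zeta')\ge R'$.
* **(H2)** Each $P\in\mathcal P$ is the stabilizer of $\Lambda P$, which has one or two points. For distinct $p_n\in P$, a subsequence of $p_no$ converges to a point of $\Lambda P$. Distinct members of $\mathcal P$ have disjoint limit sets. The stabilizer of a boundary point is finite or lies in a member of $\mathcal P$.
* **(H3)** For each $P\in\mathcal P$ there is $R$ such that every coset $P\gamma$ contains an element $\gamma'$ with $(\gamma'o|\lambda)\le R$ for all $\lambda\in\Lambda P$.

In case (R), (H1) follows from properness. In case (A), let $\gamma,\gamma'$ be two such elements. Then $\gamma^{-1}\gamma'$ moves both $o$ and a point at distance $R'/2$ towards $\zeta'$ by an amount depending only on $R$ and $X$. So acylindricity gives (H1).

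Property (H2) is the standard description of elementary subgroups. See [Tu, Bo] for (R) and [DGO, Os] for (A).

For (H3), if $P$ contains a loxodromic, choose $\gamma'$ so that $o$ is a closest point of the quasi-line $Po$ to $\gamma'o$. If $P$ is parabolic, take $o$ outside the horoballs. A ray from $\gamma o$ to $\Lambda P$ crosses the horosphere, on which $P$ acts cocompactly. Translate the crossing point close to $o$.

Along an ultrafilter, a non-negative function is either bounded almost everywhere (we say *bounded*) or tends to $\infty$. By hyperbolicity, the relation $(\zeta|\zeta')\to\infty$ is transitive. We use the local-to-global principle for broken paths in the following form.

* **(BP)** Let $x_0,\dots,x_k$, $k\ge1$, be $X$-valued functions with all $d(x_{j-1},x_j)\to\infty$ and all $(x_{j-1}|x_{j+1})_{x_j}$ bounded. Then $d(x_0,x_k)\to\infty$, and all $(x_0|x_k)_{x_j}$ are bounded.

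## 3. Functions of two variables

A *function system* $(V,\alpha,A)$ consists of a set $V$, an ultrafilter $\alpha$ on $V$, and a group $A$ of functions $V\to\Gamma$ containing the constants. We require that an element of $A$ which is trivial almost everywhere (a.e.) is trivial.

Fix a set $\mathcal P_0$ of conjugacy representatives in $\mathcal P$. A *type* is an element of $\mathcal P_0\cup\{\mathrm b\}$. A function $u$ has type $P$ if it lies in $P$ a.e., and has type $\mathrm b$ if $d(o,uo)$ is bounded. Let $A_\tau\le A$ be the subgroup of functions of type $\tau$. Let $E\le A$ be generated by $\Gamma$ and all the $A_\tau$.

Let $(W,\beta,B)$ be a second function system. Let $C$ be the group of functions on $V\times W$ generated by the $a(x)$, $a\in A$, and the $b(y)$, $b\in B$. On $V\times W$ we use the ultrafilter $\alpha\otimes\beta$: a property holds a.e. if, for $\alpha$-a.e. $x$, it holds for $\beta$-a.e. $y$. Limits and boundedness refer to $\alpha\otimes\beta$ unless stated otherwise.

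An arbitrary function $t:V\times W\to\Gamma$ is *still* if $t(x,\cdot)$ is a.e. constant for a.e. $x$. Otherwise it is *moving*.

**Lemma 3.1.**

1. *$(V\times W,\alpha\otimes\beta,C)$ is a function system.*
2. *An element of $C$ that agrees a.e. with a function of $y$ lies in $B$.*
3. *If $h\in C$, $\mu:W\to\Gamma$ is any function, and $h\mu$ is still, then $h\mu$ agrees a.e. with an element of $A$.*

*Proof.* For $h\in C$, the slices $h(x_0,\cdot)$ lie in $B$ and the slices $h(\cdot,y_0)$ lie in $A$.

(1) If $h=1$ a.e., then $h(x,\cdot)\equiv1$ for a.e. $x$. So every $h(\cdot,y_0)$ is trivial a.e., hence trivial.

(2) Such an element agrees a.e. with a suitable slice $h(x_0,\cdot)$. Apply (1).

(3) For some $x_0$, the function $h(x_0,\cdot)\mu$ is a.e. constant. So we may assume $\mu\in B$. Then $h(x,\cdot)\mu$ is constant for a.e. $x$, and $h\mu$ agrees a.e. with its slice at any $y_0$. ∎

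Let $K\le C$ be generated by $B$ and all the $C_\tau$. Note that $E\le K$ and $B\cap C_\tau=B_\tau$.

**Proposition 3.2.**

1. *$K=B*_{B_\tau}C_\tau$.*
2. *$C=K*_EA$.*
3. *$K=\langle E,B\rangle$ and $C_\tau=\langle A_\tau,B_\tau\rangle$.*

Call $g\in C$ *anchored at $\xi\in\partial X$* if, for a.e. $x$, we have $g(x,y)o\to\xi$ along $\beta$. Call $g$ *anchored at $o$* if $(\zeta(x)\,|\,g(x,y)\zeta'(x))$ is bounded for all $\zeta,\zeta':V\to X$. Both properties are preserved by right multiplication by $A$. By (H1), if $\phi:V\times W\to\Gamma$ is bounded and moving, then
$$(\zeta(x)\,|\,\phi\,\zeta'(x))\text{ is bounded for all }\zeta,\zeta':V\to X.\tag{3.1}$$

**Lemma 3.3.** *Let $g=m_0c_1m_1\cdots c_nm_n$ be a reduced word in $B$ and the $C_\tau$. If $n\ge1$, then $g\neq1$ in $C$. Moreover, either $g\in E$, or $e^{-1}g$ is anchored for some $e\in E$.*

*Proof.* **Step 1: rewriting.** Put $\Lambda\mathrm b=\emptyset$. We write $m_i=p_im_i'p_i'$ as a product of functions of $y$, not necessarily in $B$, such that
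$$(m_i'o|\lambda)\text{ and }(m_i'^{-1}o|\lambda')\text{ are bounded for }\lambda\in\Lambda\tau_i,\ \lambda'\in\Lambda\tau_{i+1}.\tag{3.2}$$
Here $p_i$ takes values in $\tau_i$ and $p_i'$ in $\tau_{i+1}$. They are trivial when the type in question is $\mathrm b$ or does not exist.

To do this, apply (H3) on the left to get $m_i=p_im''$, and then on the right to get $m''=m_i'p_i'$. The second operation preserves the first condition. Indeed, $(m_i'^{-1}o|p_i'o)$ is bounded, so either $m_i'$ is bounded or $(m_i'o|m''o)\to\infty$.

Put $r_i=p'_{i-1}c_ip_i$, so that
$$g=m_0'r_1m_1'\cdots r_nm_n'.$$
Each $r_i$ has type $\tau_i$. By Lemma 3.1(2), it does not agree a.e. with a function of $y$. Thus the unbounded factors are the $r_i$ with $\tau_i\ne\mathrm b$ and some of the $m_i'$. Grouping the other factors gives
$$g=\phi_0u_1\phi_1\cdots u_k\phi_k,$$
with $u_j$ unbounded and $\phi_j$ bounded. Since the word is reduced, each $\phi_j$ contains at most one $r_i$.

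Define $u_j^\pm:W\to X\cup\partial X$ as follows. If $u_j=m_i'$, put $u_j^\pm=m_i'^{\pm1}o$. If $u_j=r_i$, let $u_j^\pm\in\Lambda\tau_i$ be the limit of $r_i^{\pm1}o$. Then $(u_j^{\pm1}o|u_j^\pm)\to\infty$. If $u_j$ is moving, this holds along $\beta$ for a.e. $x$.

**Step 2: each $(u_j^{-1}o|\phi_ju_{j+1}o)$ is bounded.** Suppose not. Then $(u_j^-|\phi_ju_{j+1}^+)\to\infty$. By (H1), $\phi_j(x,y)$ lies a.e. in a set of at most $N$ elements that depends only on $y$. So $\phi_j$ agrees a.e. with a function of $y$, and therefore contains no $r_i$.

Hence $u_j\phi_ju_{j+1}$ is $r_im_i'$, $m_{i-1}'r_i$ or $r_im_i'r_{i+1}$. The first two cases contradict (3.2). In the third, the finite set does not depend on $y$. So $m_i'$ is a.e. a constant $\gamma$, and $\gamma\Lambda\tau_{i+1}$ meets $\Lambda\tau_i$. By (H2), $\tau_i=\tau_{i+1}$ and $\gamma\in\tau_i$. Thus $m_i\in B_{\tau_i}$, contradicting reducedness.

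By (BP), $g$ is unbounded if $k\ge1$. If $k=0$, then $n\le1$. In both cases $g\ne1$ when $n\geq1$.

**Step 3: anchoring.** Every initial product of the factors $\phi_0,u_1,\phi_1,\dots$ has the form $h\mu$ of Lemma 3.1(3). So each factor preceding the first moving one agrees a.e. with an element of $A$. This element lies in $E$, because it has a type.

If no factor is moving, then $g\in E$. Otherwise, divide on the left by these initial factors and renumber. We may then assume that either $\phi_0$ is moving, or $\phi_0=1$ and $u_1$ is moving.

If no factor after $\phi_0$ is moving, then $g$ is anchored at $o$ by (3.1). Otherwise we claim that
$$(\phi_0u_1o\,|\,g\zeta')\to\infty\quad\text{for every }\zeta':V\to X.\tag{3.3}$$
Absorb into $\zeta'$ the factors after the last moving one. The expression now ends in $u_l\phi\zeta'$, where $l\ge1$, $\phi$ is bounded, and $u_l$ or $\phi$ is moving.

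* If $u_l$ is moving, then for a.e. $x$ it is unbounded along $\beta$, while $\phi\zeta'$ stays bounded along $\beta$.
* If $u_l$ is still, then $(u_l^{-1}o|\phi\zeta')$ is bounded by (3.1).

In both cases $(u_lo|u_l\phi\zeta')\to\infty$. Step 2 and (BP) now give (3.3).

Suppose $g$ is not anchored at $o$. By (3.3), there is $\zeta:V\to X$ with $(\zeta|\phi_0u_1o)\to\infty$. By (3.1), $u_1$ must be moving. We also have
$$(\zeta(x)\,|\,\phi_0(x,y)u_1^+(y))\to\infty.\tag{3.4}$$

Say $d(o,\phi_0o)\le R$ a.e. Choose $x_0$ such that, for a.e. $y$, this bound holds at $(x_0,y)$ and the product in (3.4) exceeds a large constant $R''$. Put
$$\psi(x,y)=\phi_0(x,y)\phi_0(x_0,y)^{-1}.$$
Almost everywhere, $d(o,\psi o)\le2R$ and $(\zeta(x)|\psi\zeta(x_0))\ge R''-2R-O(1)$. For $R''$ large, (H1) shows that $\psi$ is still. By Lemma 3.1(3), it agrees a.e. with an element of $A_{\mathrm b}\le E$.

Replacing $g$ and $\zeta$ by $\psi^{-1}g$ and $\psi^{-1}\zeta$, we may assume that $\phi_0$ depends only on $y$. By (3.4), there are $x_s$ with $(\zeta(x_s)|\phi_0u_1^+)\ge s$ for a.e. $y$. So $\zeta(x_s)$ converges to some $\xi\in\partial X$, and $\phi_0u_1^+\to\xi$ along $\beta$. By (BP), $[o,go]$ passes within bounded distance of $\phi_0u_1o$. Since $u_1$ is moving, $g$ is anchored at $\xi$. ∎

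*Proof of Proposition 3.2.* Part (1) follows from Lemma 3.3.

Suppose (2) fails. Then there is a relation $g_1a_1\cdots g_na_n=1$ with $n\ge1$, $g_i\in K\setminus E$ and $a_i\in A\setminus E$. Take indices mod $n$. Moving elements of $E$ into the $a_i$, we may assume that each $g_i^{\pm1}$ is anchored at a point $\xi_i^\pm\in\{o\}\cup\partial X$.

Each $a_i$ is unbounded, since $A_{\mathrm b}\le E$. If $\xi_i^-$ and $\xi_{i+1}^+$ are boundary points, then $\xi_i^-\ne a_i(x)\xi_{i+1}^+$ a.e. Otherwise $a_i$ would lie a.e. in one coset of a point stabilizer, and (H2) would give $a_i\in E$.

So for a.e. $x$ we can join $\xi_i^-$ to $a_i(x)\xi_{i+1}^+$ by a uniform quasi-geodesic. On it choose points $z_i^-(x)$ and $a_i(x)z_{i+1}^+(x)$ of $X$, in this order, at distance at least $d(o,a_i(x)o)$. Take $z_i^\pm=o$ whenever $\xi_i^\pm=o$.

The relation gives a closed polygon whose sides are, alternately, translates of
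$$[z_i^+,g_iz_i^-]\quad\text{and}\quad[z_i^-,a_iz_{i+1}^+].$$
The Gromov product $(a_{i-1}^{-1}z_{i-1}^-\,|\,g_iz_i^-)_{z_i^+}$ is bounded. If $\xi_i^+=o$, this is the definition of anchoring. Otherwise it holds because $g_iz_i^-\to\xi_i^+$ along $\beta$, and $z_i^+$ lies on a uniform quasi-geodesic from $a_{i-1}^{-1}z_{i-1}^-$ to $\xi_i^+$. The other vertices are symmetric.

Sides of the second kind are unbounded. A side of the first kind is bounded only if $\xi_i^+=\xi_i^-=o$ and $g_i$ is bounded. In that case, omit one of its endpoints. The Gromov product at the remaining endpoint is bounded, because $g_i$ is anchored at $o$. The resulting closed polygon contradicts (BP). This proves (2).

For (3), the groups $A$ and $\langle E,B\rangle$ generate $C$, so (2) and (N2) give $K=\langle E,B\rangle$. Then (1) and (N2) give $C_\tau=\langle A_\tau,B_\tau\rangle$. ∎

Put $\Gamma_P=P$ and $\Gamma_{\mathrm b}=\Gamma$. Taking $W$ to be a point in (1) gives
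$$E=\Gamma*_{\Gamma_\tau}A_\tau.\tag{3.5}$$

## 4. Decomposing a monoid

Let $G$ be a connected algebraic monoid and $L=\mathcal O(G)$. Call an ultrafilter $\omega$ on $G$ *generic* if $(G,\omega,L)$ is a function system.

By irreducibility, the generic ultrafilters form a non-empty closed subset of the Stone–Čech compactification of $G$. The product of two ultrafilters is the image of $\omega\otimes\omega'$ under multiplication. By Lemma 3.1(1), a product of generic ultrafilters is generic. Every non-empty closed subsemigroup contains an idempotent, by the Ellis–Numakura lemma [HS, Theorem 2.5].

Fix any generic idempotent $\omega$, and define $L_\tau$ and $E$ using it. By idempotence, $f\in L$ has type $\tau$ if and only if $f(xy)$ does. So Proposition 3.2(3) gives
$$f\in L_\tau\ \Longrightarrow\ f(xy)\in\langle L_\tau(x),L_\tau(y)\rangle.\tag{4.1}$$

Apply Proposition 3.2 with $A=L(x)$, and with $B=L(y)$ or $B=\langle L(y),L(z)\rangle$. We obtain
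$$\mathcal O(G^2)=K_2*_EL(x),\qquad\mathcal O(G^3)=K_3*_EL(x),$$
where $K_2=\langle E(x),L(y)\rangle$ and $K_3=\langle E(x),L(y),L(z)\rangle$.

An element of $K_2$ or $K_3$ lies in $E$ exactly when it depends only on $x$. If $k\in K_2$, then $k(x,\mathbf 1)\in E$. Also $k(x,yz)$ and $k(xy,z)$ lie in $K_3$, by (4.1).

Let $L'\le L$ be generated by $E$ and all homomorphisms $G\to\Gamma$ that belong to $L$.

**Lemma 4.1.** *If $w\in L$ and $v(x,y)=w(x)^{-1}w(xy)$ lies in $K_2$, then $w\in L'$.*

*Proof.* Write $v=m_0c_1m_1\cdots c_nm_n$ as a reduced word for Proposition 3.2(1), and induct on $n$. We may replace $w$ by $we$ with $e\in E$. This replaces $v$ by $e(x)^{-1}v\,e(xy)\in K_2$.

If $n=0$, then $w(\mathbf 1)^{-1}w$ is a homomorphism. Suppose $n\ge1$. In the identity
$$v(x,yz)=v(x,y)\,v(xy,z),$$
each of the three terms is a reduced word of length $n$ in $K_3$. By (N1), the concatenation on the right is not reduced. So $\tau_n=\tau_1=:\tau$, and $m_n(y)m_0(z)$ has type $\tau$.

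For a suitable value $\gamma=m_n(y_0)$ we get $\gamma m_0\in L_\tau$, and hence $m_n\gamma^{-1}\in L_\tau$. Replace $w$ by $w\gamma^{-1}$, and absorb these two functions into $c_1$ and $c_n$. We may thus assume $m_0=m_n=1$.

If $n=1$, then $v\in\langle L_\tau(x),L_\tau(y)\rangle$, so $w=w(\mathbf 1)v(\mathbf 1,\cdot)\in E$.

If $n\ge2$, then $c_n(x,y)c_1(xy,z)$ is independent of $x$. Otherwise the right side would have length $2n-1\ne n$. Put $e(x)=c_1(x,\mathbf 1)\in E$. Setting $z=\mathbf 1$ shows that $c_n(x,y)e(xy)$ is independent of $x$. Setting $y=\mathbf 1$, and comparing with $y=z=\mathbf 1$, shows that $e(x)^{-1}c_1(x,z)$ is independent of $x$. So replacing $w$ by $we$ lowers the length. ∎

**Lemma 4.2.** $L=L'$.

*Proof.* For $f\in L$, let $\nu(f)$ be the length $n$ of a reduced word
$$f(xy)=k_0(x,y)\,a_1(x)\,k_1(x,y)\cdots a_n(x)\,k_n(x,y).\tag{4.2}$$
Here $a_i\in L\setminus E$, $k_i\in K_2$, and $k_1,\dots,k_{n-1}$ depend on $y$. Setting $y=\mathbf 1$ gives $f\in\langle E,a_1,\dots,a_n\rangle$. In particular, $\nu(f)\ge1$ when $f\notin E$.

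Substituting $(x,yz)$ into (4.2) gives a reduced word of length $n$ for $f(xyz)$. Now substitute $(xy,z)$ instead, and expand each $a_i(xy)$ as a reduced word. The factor joining two consecutive expansions has the form $k(x,y)k_i(xy,z)k'(x,y)$, which depends on $z$. So this word is also reduced, and
$$n=\nu(a_1)+\dots+\nu(a_n).$$
Hence every $\nu(a_i)=1$. It remains to show that $a\in L'$ whenever $a\notin E$ and $\nu(a)=1$.

Comparing (4.2) for $a$ with its value at $y=\mathbf 1$ gives
$$a(xy)=u(x,y)\,a(x)\,v(x,y),$$
with $u,v\in K_2$ and $u(x,\mathbf 1)=v(x,\mathbf 1)=1$. Associativity gives $k\,a(x)\,k'=a(x)$, where
$$k=u(x,yz)^{-1}u(xy,z)u(x,y),\qquad k'=v(x,y)v(xy,z)v(x,yz)^{-1}.$$
Both lie in $K_3$, so $ak'a^{-1}\in K_3$. By (N1), $k'\in E$. Thus $k'$ and $k$ depend only on $x$, and setting $y=z=\mathbf 1$ gives $k=k'=1$.

Now set $x=\mathbf 1$. We find that $v(\mathbf 1,\cdot)$ and $u(\mathbf 1,\cdot)^{-1}$ satisfy the hypothesis of Lemma 4.1. Therefore $a=u(\mathbf 1,\cdot)\,a(\mathbf 1)\,v(\mathbf 1,\cdot)\in L'$. ∎

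**Lemma 4.3.** *Let $h_1,\dots,h_r\in L\setminus E$ be homomorphisms, pairwise non-conjugate under $\Gamma$. Put $F_i=C_\Gamma(h_i(G))$. Then $\langle E,h_1,\dots,h_r\rangle$ has the presentation*
$$\langle E,h_1,\dots,h_r\mid [h_i,F_i]=1\rangle.$$

*Proof.* It suffices to show that every relation $e_0h_{i_1}^{\pm1}e_1\cdots h_{i_n}^{\pm1}e_n=1$, with $n\ge1$ and $e_j\in E$, contains a subword $h_i^{\pm1}eh_i^{\mp1}$ with $e\in F_i$.

Evaluate the relation at $yxz$, using $h(yxz)=h(y)h(x)h(z)$. The resulting word in $K_3*_EL(x)$ is not reduced. So some factor between consecutive letters $h(x)^{\pm1}$ and $h'(x)^{\pm1}$ depends only on $x$. According to the signs, this factor is one of
$$h(z)e(yxz)h'(y),\qquad h(y)^{-1}e(yxz)h'(z)^{-1},$$
$$h(z)e(yxz)h'(z)^{-1},\qquad h(y)^{-1}e(yxz)h'(y),$$
and it equals $e(x)$.

In the first two cases, set every variable except that of $h$ equal to $\mathbf 1$. This gives $h\in E$, a contradiction. In the last two, set $x$ and the variable of $h$ equal to $\mathbf 1$. This shows that $e$ is constant. Then $h=eh'e^{-1}$, so $h=h'$ and $e$ centralizes $h(G)$. ∎

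**Proposition 4.4.** *Each $L_\tau$ is generated by $\Gamma_\tau$ and a finite set $S_\tau$, which can be taken empty for all but finitely many $\tau$. For any such sets there is an isomorphism of algebraic monoids*
$$G\cong H_1\times\dots\times H_r\times\prod_\tau G_\tau$$
*with the following properties.*

* *$H_i=C_\Gamma(C_\Gamma(H_i))$ is a subgroup with unbounded orbits, contained in no member of $\mathcal P$.*
* *$G_\tau$ has coordinates $S_\tau$ and is defined by the relations of $L_\tau$ over $\Gamma_\tau$. Its multiplication is given by words with constants in $\Gamma_\tau$.*

*Proof.* The group $L$ is finitely generated over $\Gamma$. By Lemma 4.2, it is generated by $\Gamma$, finitely many finite sets $S_\tau\subset L_\tau$, and homomorphisms $h_1,\dots,h_r$ as in Lemma 4.3.

Killing the $h_i$ retracts $L$ onto $E$. So $\Gamma$ and the $S_\tau$ generate $E$. By (3.5) and (N2), $L_\tau=\langle\Gamma_\tau,S_\tau\rangle$.

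By (3.5) and Lemma 4.3, the defining relations of $L$ over $\Gamma$ are those of the $L_\tau$ together with $[h_i,F_i]=1$. So these generators identify the variety $G$ with $\prod C_\Gamma(F_i)\times\prod G_\tau$. The multiplication has the stated form, by (4.1) and because the $h_i$ are homomorphisms. Finally, $H_i=C_\Gamma(F_i)=h_i(G)$ has the stated properties because $h_i\notin E$. ∎

**Lemma 4.5.** *Suppose $P\in\mathcal P_0$ is two-ended and not parabolic, or is finitely generated abelian. Then $I_P=\{f\in L_P:f(\mathbf 1)=1\}$ is free abelian of finite rank $n$ and consists of homomorphisms to $P^\circ$. Moreover, $L_P=I_P\rtimes P$ and $G_P\cong(P^\circ)^n$.*

*Proof.* The set $P^\circ$ contains a torsion-free abelian subgroup $T$ of finite index in $P$. Any solution in $\Gamma$ of the equations defining $P^\circ$ commutes with $T$. Hence it lies in $P$, and in fact in the centre of $\ker\varepsilon$. So $P^\circ$ is both a variety over $\Gamma$ and an abelian group.

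Each $f\in L_P$ lies a.e. in one coset $Tp$. By genericity, $fp^{-1}$ takes all its values in $P^\circ$. It follows that $L_P=I_P\rtimes P$ and that the elements of $I_P$ are $P^\circ$-valued. Thus $I_P$ is abelian, and $P$ acts on it through $\varepsilon$.

By Proposition 4.4, $I_P$ is finitely generated. A torsion element takes finitely many values, so it is constant and hence trivial.

For $f\in I_P$, (4.1) gives $f(xy)=a(x)b(y)p$ with $a,b\in I_P$ and $p\in P$. Evaluating at $\mathbf 1$ gives $p=1$ and $a=b=f$.

Take for $S_P$ a basis of $I_P$. The relations are $[s,s']=1$ and $psp^{-1}=s^{\varepsilon(p)}$, and they define $(P^\circ)^n$. ∎

## 5. Proofs of Theorems A, B and C

### Theorem A

By properness, $L_{\mathrm b}=\Gamma$. So the factor $G_{\mathrm b}$ in Proposition 4.4 is trivial.

*The $H_i$ are full.* They are non-elementary. Let $F$ be the pointwise stabilizer of $\Lambda H_i$. It is finite, is normalized by $H_i$, and contains $C_\Gamma(H_i)$. For $s\in F$, the word map $h_ish_i^{-1}$ takes finitely many values, so it is constant. Thus $F=C_\Gamma(H_i)$ and $H_i=C_\Gamma(F)$.

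*The factors $G_P$.* Put $M=G_P\cap P^{S_P}$. This is a variety over $P$, closed under multiplication. Almost every point of $G$ projects into $M$. By genericity, $M$ is irreducible and $\overline M=G_P$.

We must check that $M$ contains the identity. Let $f\in L_P$, and write $f(xy)=\prod a_k(x)b_k(y)$ with $a_k,b_k\in L_P$. In $\Gamma*_PL_P\le L$ we have
$$f=\prod a_k\,b_k(\mathbf 1)=\prod a_k(\mathbf 1)\,b_k.$$
Let $\sigma$ exchange the two factors of $\Gamma*_P\Gamma$. Map $\Gamma*_PL_P$ to $\Gamma*_P\Gamma$ by the inclusion of the first factor on $\Gamma$, and by $a\mapsto\sigma(a(\mathbf 1))$ on $L_P$. This gives
$$\sigma(f(\mathbf 1))=\prod\sigma(a_k(\mathbf 1))\,b_k(\mathbf 1)=\prod a_k(\mathbf 1)\,\sigma(b_k(\mathbf 1)).$$
Since $\sigma$ exchanges the last two expressions, it fixes $f(\mathbf 1)$. Hence $f(\mathbf 1)\in P$.

*Laws.* Suppose $P$ satisfies a non-trivial law, and let $g\in\overline M$. The group generated by $P$ and the coordinates of $g$ satisfies the same law. It contains no non-abelian free group, so it is elementary and equals $P$. Thus $g\in M$.

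*The converse.* By Lemma 3.1(1), products of irreducible varieties are irreducible. So we treat each factor separately.

Let $M$ be a connected algebraic monoid over $P$, with an ultrafilter that is generic over $P$. A word that is trivial on $M^k$ is trivial on $\overline M^k$, as one sees one variable at a time. So $\overline M$ is an algebraic monoid with the same word maps as $M$. A non-constant word map has the form $\gamma_0p_1\gamma_1\cdots p_k\gamma_k$, where $k\ge1$, the $p_j$ are non-constant word maps over $P$, and $\gamma_1,\dots,\gamma_{k-1}\notin P$. It is unbounded by (H2) and (BP). So the ultrafilter is generic over $\Gamma$.

Now let $H=C_\Gamma(F)$ be full. We use three standard facts [Tu]: $\Lambda H$ is perfect; the fixed pairs of loxodromics of $H$ are dense in $\Lambda H\times\Lambda H$; and the stabilizer of three boundary points is finite.

Suppose $\gamma\in\Gamma$ fixes pointwise a non-empty open set $U\subset\Lambda H$. Choose a loxodromic $g\in H$ with attracting point in $U$. Every point of $\Lambda H$ other than the repelling point is fixed by $g^{-n}\gamma g^n$ for large $n$. So one element occurs infinitely often in this sequence, and it fixes $\Lambda H$ pointwise. Hence $\gamma\in F$.

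By Baire's theorem, there are $\xi,\eta\in\Lambda H$ in different $\Gamma$-orbits, both with stabilizer exactly $F$. Choose an ultrafilter on $H$ along which $xo\to\xi$ and $x^{-1}o\to\eta$. A non-constant word map on $H$ can be written $\gamma_0x^{\epsilon_1}\gamma_1\cdots x^{\epsilon_k}\gamma_k$, with $k\ge1$, $\epsilon_j=\pm1$, and $\gamma_j\notin F$ whenever $\epsilon_j=-\epsilon_{j+1}$. It is unbounded by (BP). So $H$ is irreducible. ∎

### Theorem B

The decomposition follows from the proof of Theorem A and Lemma 4.5.

Conversely, every word map on $P^\circ$ with constants in $P$ has the form $x^kp$, and has finite fibres when $k\ne0$. So $P^\circ$ is connected over $P$. By Theorem A, all the listed products are connected.

For uniqueness, let $G$ be a listed product, with $P_j\in\mathcal P_0$. By Lemma 4.5, $L_P$ is the group of all $P$-valued word maps. So $L_P$, $I_P$ and $E$ are independent of $\omega$ and are isomorphism invariants. The same lemma shows that $e(xy)=e(yx)$ for every $e\in E$.

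The projections $h_i:G\to H_i$ have non-abelian images and distinct kernels. So they lie outside $E$ and are pairwise non-conjugate. Together with $E$ they generate $L$. By Lemma 4.3, every homomorphism in $L\setminus E$ is conjugate to one of them. This determines the $H_i$.

As in the proof of Proposition 4.4, $L_{P_j}$ is generated by $P_j$ and the $n_j$ corresponding coordinates, while $L_P=P$ for all other $P\in\mathcal P_0$. So the pairs $(P_j,n_j)$ are determined by the ranks of the $I_P$. ∎

### Theorem C

Put $\|x\|=\max_i d(o,x_io)$, and suppose this is unbounded on $G\subset\Gamma^d$. Let $U$ be the set where finitely many given non-trivial word maps are all non-trivial. By irreducibility, $U\cap g^{-1}U\ne\emptyset$ for every $g$, so $G=UU^{-1}$. Multiplication and inversion are algebraic, so $U$ is unbounded.

Hence the generic ultrafilters along which $\|x\|\to\infty$ form a non-empty closed set. This set is a subsemigroup, because $y=x^{-1}(xy)$ gives $\|y\|\le C_x(\|xy\|+1)$ for a constant $C_x$. Choose the idempotent $\omega$ in it. Then $L\ne L_{\mathrm b}$, so Proposition 4.4 and Lemma 4.5 split off at least one factor $H_i$ or $P^\circ$.

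By [Os, Theorem 1.1], a subgroup with unbounded orbits either lies in a member of $\mathcal P$ or contains independent loxodromics. So $H_i$ is non-elementary, and $C_\Gamma(H_i)$ is finite by (H2).

Repeat with the remaining factor as long as it is unbounded. It remains to see that this stops. The relations in Lemmas 4.3 and 4.5 have even exponent sum in each variable. So a word that is trivial on one of the factors $H_i$ or $P^\circ$ has even exponent sum. Once $k$ factors have been split off, exponent sums give a surjection $\mathcal O(G)\to(\mathbb Z/2)^k$ that kills $\Gamma$. Hence $k\le d$. ∎

## 6. Proof of Theorem D

**Part 1.** Let $G$ be an algebraic monoid. Take $f_1,\dots,f_s\in\mathcal O(G)$ and points $g_i$ with $f_i(g_i)\ne1$. Finitely generated torsion-free nilpotent groups embed in unitriangular groups [Ha]. So there is a homomorphism $\pi:\Gamma\to UT_n(\mathbb Q)$ that kills no $f_i(g_i)$.

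For $f\in\mathcal O(G)$ and $i<j$, give the function $(\pi f)_{ij}:G\to\mathbb Q$ weight $j-i$. Let $\mathcal F_k$ be the span of the products of such functions of total weight at most $k$. Thus $\mathcal F_0=\mathbb Q$, and we put $\mathcal F_{-1}=0$. Let $(\rho_g\psi)(x)=\psi(xg)$.

Write $f(xg)=\prod a_t(x)b_t(g)$ with $a_t,b_t\in\mathcal O(G)$, and expand the $(i,j)$ entry of its image under $\pi$. Terms that use no off-diagonal entry of any $\pi b_t(g)$ do not depend on $g$. All other terms lie in $\mathcal F_{j-i-1}$. Since $\rho_g$ is multiplicative, comparing with $g=\mathbf 1$ gives
$$(\rho_g-1)\mathcal F_k\subset\mathcal F_{k-1}.$$

So each $\rho_g$ is unipotent on $\mathcal F_k$. For $\psi\in\mathcal F_k$, the expression
$$\psi(g_1^{m_1}\cdots g_s^{m_s})=(\rho_{g_1}^{m_1}\cdots\rho_{g_s}^{m_s}\psi)(\mathbf 1)$$
is therefore a polynomial in $m\in\mathbb N^s$.

For each $i$, choose an off-diagonal entry of $\pi f_i$ that is non-zero at $g_i$. The resulting $s$ polynomials are non-zero, so they are simultaneously non-zero at some $m$. At the corresponding point of $G$, all the $f_i$ are non-trivial.

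**Part 2.** Finite subsets of $\Gamma^d$ are varieties [BMR, §3.1]. Clearly (i) implies (ii).

Assume (ii). Passing to a subgroup, we get a non-trivial perfect finite algebraic group $Q$. Let $I=\{f\in\mathcal O(Q):f(\mathbf 1)=1\}$, and let $N$ be generated by the values of the elements of $I$. Then $N$ is the normal closure of the finitely many elements $x_i(q)x_i(\mathbf 1)^{-1}$, where the $x_i$ are the coordinates. In particular, $N\ne1$.

Let $f\in I$. Since $\Gamma$ normalizes $I$, we can write $f(xy)=\prod a_t(x)b_t(y)$ with $a_t,b_t\in I$. Modulo $[N,N]$,
$$f(xy)\equiv\prod a_t(x)\prod b_t(y)=f(x)f(y).$$
So $f$ induces a homomorphism $Q\to N/[N,N]$, which is trivial because $Q$ is perfect. Thus $N=[N,N]$, proving (iii).

Assume (iii), with $N$ the normal closure of a finite set $S$, and let $Q$ be a finite group. We use the commutator trick familiar from the Maurer–Rhodes theorem [MR]. For $n\in N$ and $q\in Q$, let $n_q:Q\to\Gamma$ equal $n$ at $q$ and $1$ elsewhere.

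Embed $Q$ in $\Gamma^{S\times Q}$ by the functions $s_q$, $s\in S$. Taking products of conjugates shows that every $n_q$ is a word map. The word map $[n_q(x),n'_{q'}(y)]$ equals $[n,n']$ at $(q,q')$ and is trivial elsewhere. As $N$ is perfect, every function $Q\times Q\to N$ is a word map. In particular, the multiplication of $Q$ is algebraic. ∎
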